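\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\e}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Far field moments and existence of fast decaying\\
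Navier-Stokes flows in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N$ we construct a nonzero smooth solution of the unforced
Navier-Stokes equations in $\R^3\times[0,\infty)$ which is
$O((1+|x|+t)^{-N})$. The fastest spatial decay known before was
$|x|^{-8}$, for flows with icosahedral symmetry. We impose no symmetry.
We first build Stokes flows whose quadratic moments are nearly prescribed
functions of time. We then cancel the far field of the nonlinear flow, at
all times, by a fixed point argument.
\end{abstract}

\section{Introduction}\label{sec1}

We study the incompressible Navier-Stokes equations in $\R^3$ with no
external force,
\begin{equation}\label{NS}\tag{NS}
\pd_t u-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \div u=0 .
\end{equation}
Solutions are understood in the mild sense: with $\bP$ the Leray
projection,
\begin{equation}\label{mild}
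u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^t e^{(t-t')\Delta}\,
\bP\div(u\otimes u)(t')\,dt',\qquad t>t_0 .
\end{equation}
Denote $\bka{x}=(1+|x|^2)^{1/2}$, and let $F^\circ$ be the trace free part
of a $3\times3$ matrix $F$. The \emph{moment of degree $k$} of a vector
field $v$ is the tensor
\begin{equation}\label{moment}
m_k(v)=\int_{\R^3}x^{\otimes k}\otimes(v\otimes v)^\circ\,dx .
\end{equation}

Our aim is to construct nonzero solutions of \eqref{NS} which decay at an
arbitrary given algebraic rate in space, at all times. We do so by making
finitely many of the functions $t\mapsto m_k(u(t))$ vanish identically.

\subsection{Background and motivation}

The kernel of $e^{t\Delta}\bP\div$ decays like $|x|^{-4}$. Small localized
data therefore produce solutions with $|u(x,t)|\le C\bka{x}^{-4}$, see
Miyakawa \cite{Miyakawa}. In general one cannot do better, even for
compactly supported data. By Dobrokhotov and Shafarevich \cite{DSh} and
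Brandolese and Meyer \cite{BM}, faster decay on a time interval forces
\begin{equation}\label{orth}
\int_{\R^3}u_iu_j\,dx=\frac{\delta_{ij}}3\int_{\R^3}|u|^2\,dx
\end{equation}
on the whole interval, that is, $m_0(u(t))\equiv0$. The far field profile
is described in \cite{BV}. Each further order of decay imposes conditions
on a further moment. These conditions are not propagated by the equations,
so it is not enough to impose them on the data.

This raises the question of how fast a nonzero flow can decay. In even
dimensions there are rapidly decaying flows for which the nonlinear term is
a gradient, such as plane flows with radial vorticity of zero mean; see
\cite{Schonbek,Brandolese}. They have no counterpart in $\R^3$, where the
known examples rely on discrete symmetry. Brandolese \cite{Brandolese}
treated the finite subgroups of $O(3)$, and obtained
\begin{equation}\label{eight}
|u(x,t)|\le C\bka{x}^{-8}
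\end{equation}
for the icosahedral group. This method stops there, because every finite
subgroup of $O(3)$ fixes a nonzero homogeneous harmonic polynomial of
degree $2$, $4$ or $6$. The invariant manifolds of Gallay and Wayne
\cite{GW} give fast decay in time, but not in space. Recently Brandolese
and Pageard \cite{BP} obtained fast space-time decay with the help of an
external force. They point out that no unforced three dimensional flow is
known to decay faster than \eqref{eight}.

Our starting point is the treatment of stationary flows by Kang, Miura and
Tsai \cite[\S3, \S4]{KMT}. There each far field coefficient is the sum of a
term computed from the linear problem and a higher order integral of
$u\otimes u$. Hence, in the half space, the coefficients can be prescribed:
one inverts the linear term and applies Brouwer's theorem. They call this
\emph{asymptotic completeness}. We follow the same plan, with two
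differences. The coefficients are now functions of time, and only the
initial data are at our disposal.

The difficulty is the following. The moments of a Stokes flow are
essentially Laplace transforms, and the Laplace transform can only be
inverted on functions holomorphic in a half plane. Parabolic theory gives
holomorphy of a nonlinear flow in a smaller sector. We enlarge that sector
by using data which are analytic under complex dilations, but a small angle
is still lost at each step of an iteration. We recover it by spreading. A
component of the control which oscillates like $|\xi|^{in}$ is placed on a
wave packet of width about $e^{\kappa|n|}$, with $\kappa$ small. This keeps
its quadratic effect and makes its cubic effect exponentially smaller.

\subsection{Main results}

The main result is Theorem \ref{main}. For every integer $N\ge1$ there is a
smooth solution of \eqref{NS} in $\R^3\times[0,\infty)$ with
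$u(\cdot,0)\ne0$ and
\begin{equation}\label{result}
|\nabla^h u(x,t)|\le C_h\bka{x}^{-N}\bka{t}^{-N},\qquad h=0,1,2,\dots
\end{equation}
Thus there is no algebraic limit to the spatial decay of unforced flows in
$\R^3$.

In Section \ref{sec2} we prove weighted estimates for the Stokes system in
a sector of complex time. We use a right inverse which preserves fast time
decay whether or not the moments vanish (Lemma \ref{lemB}).

In Section \ref{sec3} we construct Stokes flows whose moments
$m_0,\dots,m_N$ equal given holomorphic functions, up to a small error in
the same class (Propositions \ref{propU} and \ref{propQ}).

In Section \ref{sec4} we show that the nonlinear corrections to the moments
also belong to this class (Proposition \ref{propN}), and conclude by the
Schauder-Tychonoff theorem.

Two other ideas are borrowed. Dilation analyticity comes from the spectral
theory of Schr\"odinger operators \cite{AC}. Producing a given quadratic
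quantity by waves with disjoint frequencies, through a lemma on convex
cones, is familiar from convex integration \cite{DLS}.

The solution in \eqref{result} depends on $N$. We do not decide whether a
single nonzero flow can decay faster than every power of $|x|$; see Remark
\ref{remS}.

\section{The Stokes system in a sector of complex time}\label{sec2}

We fix the notation in \S\ref{S2.1}, estimate the kernel in \S\ref{S2.2},
and define the right inverse in \S\ref{S2.3}.

\subsection{Notation}\label{S2.1}

Fix an integer $N\ge1$ and put
\begin{equation}\label{param}
\kappa=\frac1{4N+8},\qquad \delta=\frac\kappa4,\qquad a=2N+1,\qquad
\phi_k=(N+1-k)\kappa\quad(0\le k\le N).
\end{equation}
Note that $\kappa\le\phi_k$ and $\phi_k+\delta<1/4$. We use the following
subsets of $\C\setminus\{0\}$:
\begin{gather*}
S=\{|\arg t|<\tfrac\pi2-\delta\},\qquad
Z_k=\{\tfrac12<|z|<2,\ |\arg z|<\phi_k+\delta\},\\
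\Sigma_k=\{z^2t:\ z\in Z_k,\ t\in S\}
=\{|\arg t|<\tfrac\pi2+2\phi_k+\delta\}.
\end{gather*}
We write $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$ and
$\norm{v}_{p,w}=\norm{\bka{x}^wv}_{L^p(\R^3)}$. Tensor products of complex
vectors involve no conjugation. The moment \eqref{moment} of a real field
lies in the space $\cT_k$, the tensor product of the symmetric $k$-tensors
with the trace free symmetric matrices. Let
$\cT=\cT_0\oplus\dots\oplus\cT_N$.

Three parameters $\eta\le1$, $L\ge1$ and $\e\le1$ will be chosen later, in
this order. The constant in $A\lec B$ may depend on $N$ and on the
exponents and orders of differentiation involved, but not on these
parameters. The constant in $A\lec_L B$ may also depend on $L$.

For $0\le p\le q$ and $s\in\R$ define the weights
\[
\mu_{p,q}(t)=\min(|t|^{-p},|t|^{-q}),\qquad
\mu_k=\mu_{\frac1{10},\,2a-k},\qquad E_k(s)=\mu_k(e^{-2s}).
\]
Thus $E_0(s)=e^{s/5}$ for $s\ge0$, $E_0(s)=e^{4as}$ for $s\le0$, and
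\begin{equation}\label{Ek}
E_k(s)=e^{k(|s|-s)}E_0(s),\qquad E_k(s)\le e^{4a|s-s'|}E_k(s').
\end{equation}
For $c,K>0$ and $\beta\in\R$ we have, uniformly in $j\in\Z$ and $\tau>0$,
\begin{gather}
\int_\R e^{\beta s-c(s-j)^2-c\tau e^{2s}}ds
\lec e^{\beta j}\bka{\tau e^{2j}}^{-K},\label{el1}\\
\sum_{j\in\Z}\mu_{p,q}(e^{-2j})\bka{\tau e^{2j}}^{-K}
\lec\mu_{p,q}(\tau)\qquad(0<p\le q<K).\label{el2}
\end{gather}
The first follows from $e^{-cy}\lec\min(1,y^{-K})$. The second follows from
$\mu_{p,q}(\tau/y)\le\max(y^p,y^q)\,\mu_{p,q}(\tau)$. Below, $K$ is always
a sufficiently large number.

\subsection{Kernel estimates}\label{S2.2}

For $t\in S$ and an integer $0\le m\le2a$, let $\Gamma_t$ be the kernel of
$(t\Delta)^me^{t\Delta}\bP\div$. Its symbol is a function which is
homogeneous of degree one and smooth off the origin, times
$(t|\xi|^2)^me^{-t|\xi|^2}$. Since $\Re t\ge|t|\sin\delta$, the usual bounds
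for the Oseen kernel hold:
\begin{equation}\label{oseen}
|\nabla^h\Gamma_t(x)|\lec(|x|+|t|^{1/2})^{-4-h}.
\end{equation}
Since $\bP$ annihilates gradients, $\Gamma_t*F=\Gamma_t*F^\circ$.

\begin{lemma}\label{lemK}
Let $\norm{\cdot}$ be either $\norm{\cdot}_{\infty,1/2}$, or
$\norm{\cdot}_{2,w}$ with $w\in\{-\frac34,-\frac14,\frac14,\frac34,\dots\}$.
In the second case assume that
\begin{equation}\label{vanish}
\int x^\alpha F^\circ dx=0\qquad\text{for }\ |\alpha|<w-\tfrac32 .
\end{equation}
Then $\norm{\Gamma_t*F}\lec(1+|t|^{-1/2})\norm{F}$.
\end{lemma}

\begin{proof}
By \eqref{oseen}, $\int|\Gamma_t|\bka{x}^{3/4}dx\lec1+|t|^{-1/2}$. If the
weight exponent $w$ satisfies $|w|\le3/4$, the claim follows from
$\bka{x}^w\lec\bka{x-y}^{|w|}\bka{y}^w$ and Young's inequality.

Let $w>1$, $F=F^\circ$ and $\norm{F}_{2,w}=1$. Young's inequality also
takes care of the part of $\int\Gamma_t(x-y)F(y)dy$ where $|x|\le1$ or
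$|y|\ge|x|/2$, since $\bka{x}\lec\bka{y}$ there. In the remaining part we
expand $\Gamma_t(x-y)$ in $y$ up to the degree $d\ge-1$ given by
$d<w-\frac32<d+1$. By \eqref{vanish}, the moments over $|y|<|x|/2$ are
minus the moments over $|y|\ge|x|/2$. So this part is bounded by a multiple
of
\[
\sum_{h=0}^d|x|^{-4-h}\int_{|y|\ge|x|/2}|y|^h|F|\,dy
+|x|^{-5-d}\int_{|y|<|x|/2}|y|^{d+1}|F|\,dy\lec|x|^{-w-5/2},
\]
where we used the Cauchy-Schwarz inequality. Finally, $|x|^{-5/2}$ is
square integrable on $|x|>1$.
\end{proof}

\subsection{A right inverse with fast time decay}\label{S2.3}

For $\tau>0$ let
\begin{equation}\label{sigma}
\sigma_\tau(\lambda)=e^{-(1+\tau)\lambda}\sum_{m=0}^{2a-1}
\frac{(2\tau\lambda)^m}{m!}-1_{\tau<1}\,e^{-(1-\tau)\lambda},
\end{equation}
and define
\begin{equation}\label{Bdef}
\cB F(t)=t\int_0^\infty\sigma_\tau(-t\Delta)\,\bP\div F(\tau t)\,d\tau,
\qquad t\in S.
\end{equation}
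For $t>0$ put $t'=\tau t$. The last term of \eqref{sigma} then gives minus
the Duhamel integral. The other terms give a superposition of the fields
$e^{(t+t')\Delta}(t'\Delta)^m\bP\div F(t')$, which solve the heat equation
in $t$. Hence $\cB F$ is divergence free and is a mild solution of
\begin{equation}\label{Beq}
(\pd_t-\Delta)\cB F=-\bP\div F,\qquad t>0 .
\end{equation}
The integrals converge under the assumptions of the next lemma.

\begin{lemma}\label{lemB}
Let $\norm{\cdot}$ be as in Lemma \ref{lemK}, with \eqref{vanish} valid for
every $F(t)$, $t\in S$, in the second case. Let $1<q\le2a$.
\begin{itemize}
\item[(i)] If $\norm{F(t)}\le\mu_{3/5,\,q}(t)$ in $S$, then
$\norm{\cB F(t)}\lec\mu_{1/10,\,q-1}(t)$ for $q\ge2$.
\item[(ii)] If $\norm{F(t)}\le\mu_{2/5,\,q}(t)$ in $S$, then
$\norm{\cB F(t)}\lec\mu_{0,\,q-1}(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\tau\ge1/2$ we apply Lemma \ref{lemK} to each term of \eqref{sigma}.
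For $\tau<1/2$ we apply it after using Taylor's formula,
\[
\sigma_\tau(\lambda)=-\frac{(2\tau\lambda)^{2a}}{(2a-1)!}
\int_0^1y^{2a-1}e^{-(1-\tau+2\tau y)\lambda}dy .
\]
This gives
\[
\norm{\cB F(t)}\lec|t|\int_0^\infty\min(1,\tau^{2a})
\big(1+|t|^{-1/2}|1-\tau|^{-1/2}\big)\norm{F(\tau t)}\,d\tau .
\]
If $|t|\ge1$, we use $\norm{F(\tau t)}\le|\tau t|^{-q}$ and get
$C|t|^{1-q}$. If $|t|\le1$, the right side is at most
$\int_0^\infty(1+\big||t|-t'\big|^{-1/2})\mu_{p,q}(t')\,dt'$. This is
$O(|t|^{-1/10})$ for $p=3/5$, and $O(1)$ for $p=2/5$.
\end{proof}

We will solve \eqref{NS} together with its complex dilations. A divergence
free field $u(z,t,x)$ on $Z_0\times S\times\R^3$ is called
\emph{admissible} if it is continuous, holomorphic in $(z,t)$, real for
$z,t>0$, and satisfies
\begin{equation}\label{scal}
u(\lambda z,t,x)=\lambda\,u(z,\lambda^2t,\lambda x)
\qquad(\lambda>0;\ z,\lambda z\in Z_0).
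\end{equation}
Let $X$ be the real Banach space of admissible fields with
\[
\norm{u}_X=\sup_{Z_0\times S}\
\norm{u(z,t)}_{\infty,1/2}\big/\mu_{3/10,\,a}(t)<\infty .
\]
We let $\cB$ act for each fixed $z$. If $u,v\in X$, then $\cB(u\otimes v)$
is admissible. Indeed, continuity and holomorphy follow from \eqref{oseen}
and dominated convergence, and \eqref{scal} is preserved because
$\sigma_\tau(t|\xi|^2)$ is scale invariant. By Lemma \ref{lemB} (i) with
$q=2a$,
\begin{equation}\label{bilin}
\norm{\cB(u\otimes v)}_X\lec\norm{u}_X\norm{v}_X .
\end{equation}

\section{Stokes flows with prescribed moments}\label{sec3}

Let $\cF_k$ be the set of holomorphic maps $f_k:\Sigma_k\to\cT_k\otimes\C$
which are real on $(0,\infty)$ and satisfy
\begin{equation}\label{Fk}
|f_k(t)|\le\eta\e^2L^k\mu_k(t),\qquad t\in\Sigma_k .
\end{equation}
By Montel's theorem, $\cK=\cF_0\times\dots\times\cF_N$ is a compact convex
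metrizable set for the topology of locally uniform convergence. To each
$f\in\cK$ we will associate a Stokes flow $U\in X$ whose moments are close
to $-f_0,\dots,-f_N$.

\subsection{Laplace transforms}

\begin{lemma}\label{lemL}
For $f_k\in\cF_k$ there are entire functions $\rho_{k,n}$, $n\in\Z$, with
values in $\cT_k\otimes\C$, such that
\begin{gather}
f_k(t)=\sum_{n\in\Z}\int_\R e^{-2te^{2s}}
\Re\big(e^{ins}\rho_{k,n}(s)\big)ds,\qquad t>0,\label{rep}\\
|\rho_{k,n}(s)|\lec\eta\e^2L^ke^{-\phi_k|n|}E_k(\Re s),
\qquad|\Im s|\le1 .\label{rhon}
\end{gather}
The maps $f_k\mapsto\rho_{k,n}$ are continuous for locally uniform
convergence.
\end{lemma}

\begin{proof}
We drop the factor $\eta\e^2L^k$. Let
$g(\lambda)=\frac1{2\pi i}\int e^{\lambda t}f_k(t)dt$, where the contour
consists of the rays $\arg t=\pm(\frac\pi2+2\phi_k+\frac\delta2)$ and is
oriented upward. The function $f_k$ is integrable on these rays. By the
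theorems of Fubini and Cauchy,
$f_k(t)=\int_0^\infty e^{-\lambda t}g(\lambda)d\lambda$ for $t>0$. The
function $g$ is holomorphic for $|\arg\lambda|<2\phi_k+\delta/2$ and real
for $\lambda>0$.

Let $|\arg\lambda|\le2\phi_k$. Replace the part of the contour in
$|t|<1/|\lambda|$ by the arc of $|t|=1/|\lambda|$ which crosses the
positive axis. On the rays, $\Re(\lambda t)\le-c|\lambda t|$. As $\mu_k$ is
decreasing, we get $|\lambda g(\lambda)|\lec\mu_k(1/|\lambda|)$. So
$\rho(s)=4e^{2s}g(2e^{2s})$ satisfies
\[
f_k(t)=\int_\R e^{-2te^{2s}}\rho(s)ds,\qquad
|\rho(s)|\lec E_k(\Re s)\quad\text{for }|\Im s|\le\phi_k .
\]
Now define
\[
\rho_{k,n}(s)=\int_\R\psi(s-s')e^{-ins'}\rho(s')ds',\qquad
\psi(s)=e^{-s^2}\,\frac{\sin(s/2)}{\pi s}.
\]
Moving the line of integration to $\Im s'=-\phi_k\,{\rm sgn}\,n$ and using
\eqref{Ek}, we obtain \eqref{rhon}. For real $s$, by Fourier inversion,
\[
\sum_{|n|\le m}e^{ins}\rho_{k,n}(s)
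=\int_\R\frac{\sin((m+\frac12)(s-s'))}{\pi(s-s')}\,
e^{-(s-s')^2}\rho(s')ds'\to\rho(s)\qquad(m\to\infty).
\]
Since $\rho(s)$ is real, \eqref{rep} follows. The continuity follows from
dominated convergence in the formulas for $g$ and $\rho_{k,n}$.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{lemR}
Let $m\ge0$ be an integer. Let $H$ be entire, with
$|H(s)|\le\Lambda e^{-(\Re s-j)^2/5}$ for $|\Im s|\le\phi_k+\delta$. Then
$t\mapsto\int_\R(te^{2s})^me^{-2te^{2s}}H(s)ds$ extends holomorphically
from $(0,\infty)$ to $\Sigma_k$, where it is bounded by
$C\Lambda\bka{|t|e^{2j}}^{-K}$.
\end{lemma}

\begin{proof}
For $t>0$ and $|\theta|\le\phi_k+\delta$ we may integrate over the line
$\Im s=-\theta$ instead. The new integral is holomorphic for
$te^{-2i\theta}\in S$, and has the stated bound there by \eqref{el1}. These
sectors contain $(0,\infty)$ and cover $\Sigma_k$.
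\end{proof}

\subsection{Planar profiles}

A \emph{profile} is a pair $(e,\Phi)$, where $e\in\R^3$ is a unit vector and
$\Phi:e^\perp\to e^\perp$ is a real field whose two dimensional Fourier
transform $\hat\Phi$ is smooth with compact support. Its moment vector is
\[
M(e,\Phi)=\Big(\int_{e^\perp}y^{\otimes k}\otimes
(\Phi\otimes\Phi)^\circ dy\Big)_{k=0}^N\in\cT ,
\]
where $\Phi\otimes\Phi$ is regarded as a $3\times3$ matrix.

\begin{lemma}\label{lemP}
There are profiles $(e_r,\Phi_r)$, $1\le r\le I$, with pairwise
nonparallel $e_r$, whose moment vectors span $\cT$ and have sum zero.
\end{lemma}

\begin{proof}
We claim that the convex cone generated by all moment vectors is $\cT$.
Otherwise it lies in a closed half space. Then there is a nonzero
polynomial $P(x)$, with trace free symmetric matrix values, such that
$\int_{e^\perp}\Phi\cdot P\Phi\,dy\ge0$ for all profiles. Given
$x,v\in\R^3$, choose $e$ orthogonal to both. Take
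$\Phi(y)=\lambda\varphi(\lambda(y-x))v$, where $\varphi\ne0$ is real and
$\hat\varphi\in C_c^\infty$. Letting $\lambda\to\infty$, we get
$v\cdot P(x)v\ge0$. A trace free nonnegative matrix is zero, so $P=0$. This
contradiction proves the claim.

Hence $0$ is an interior point of the convex hull of finitely many moment
vectors $M_r$. This remains true after rotating each profile slightly, so
we may assume that the $e_r$ are pairwise nonparallel. The $M_r$ span
$\cT$, and $\sum\lambda_rM_r=0$ for some numbers $\lambda_r>0$. Replace
$\Phi_r$ by $\lambda_r^{1/2}\Phi_r$.
\end{proof}

\subsection{Wave packets}

We fix the profiles of Lemma \ref{lemP}. For $\nu=(j,n)\in\Z^2$ let
\begin{equation}\label{ell}
\ell_\nu=Le^{|j|+\kappa|n|},\qquad R_\nu=e^{-j}\ell_\nu,\qquad
\gamma_\nu=\e\,e^{-\phi_0|n|/2}E_0(j)^{1/2}.
\end{equation}
The packets with index $\nu$ will have frequency about $e^j$, width about
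$R_\nu$, and $L^2$ norm about $\gamma_\nu$. By \eqref{param} and
\eqref{Ek},
\begin{equation}\label{match}
\gamma_\nu^2R_\nu^k=\e^2L^ke^{-\phi_k|n|}E_k(j),\qquad0\le k\le N .
\end{equation}
This agrees with \eqref{rhon} for all $k$ at once, which is the reason for
the choice of the $\phi_k$.

\medskip\noindent\emph{Angular parts.}
Choose an axis which is parallel to none of the $e_r$. Let
$(e_{\nu r},\Phi_{\nu r})$ be the profile $(e_r,\Phi_r)$ rotated about this
axis by an angle $\theta_\nu$, and let $M_{\nu r}=(M_{\nu r}^k)_{k=0}^N$ be
its moment vector. For each $\nu$ these vectors span $\cT$, uniformly in
$\nu$, and
\begin{equation}\label{sumzero}
\sum_rM_{\nu r}=0 .
\end{equation}
For $\omega$ in the unit sphere, with $\omega_\perp$ its projection on
$e_{\nu r}^\perp$, put
\[
Y_{\nu r}(\omega)=\sqrt\pi\,\ell_\nu\,({\rm Id}-\omega\otimes\omega)\,
\hat\Phi_{\nu r}(\ell_\nu\omega_\perp)\,1_{\omega\cdot e_{\nu r}>0}.
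\]
For large $L$ this is smooth, and supported in a cap of radius
$C/\ell_\nu$ about $e_{\nu r}$. We choose the $\theta_\nu$ so that all
these caps and their antipodes are pairwise disjoint. To do so, take all
$\theta_\nu$ in a small fixed interval, which separates different $r$, and
require the intervals $|\theta-\theta_\nu|\le C'/\ell_\nu$ to be disjoint,
with $C'$ a large constant. This is possible for large $L$, because
$\sum_\nu\ell_\nu^{-1}\lec L^{-1}$.

\medskip\noindent\emph{Radial parts.}
Let $f\in\cK$. Using a fixed real linear right inverse for each $\nu$,
bounded uniformly in $\nu$, we define entire scalar functions $c_{\nu r}$
with
\begin{equation}\label{cdef}
\sum_rc_{\nu r}(s)M^k_{\nu r}=-(e^s/\ell_\nu)^k\rho_{k,n}(s),
\qquad0\le k\le N .
\end{equation}
By \eqref{rhon}, \eqref{Ek} and \eqref{match}, we have
$|c_{\nu r}(s)|\lec\eta\gamma_\nu^2e^{C|\Re s-j|}$ for $|\Im s|\le1$.

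Let $\chi(s)=\pi^{-1/2}\int_{-1/2}^{1/2}e^{-(s-y)^2}dy$, so that
$\sum_j\chi(s-j)=1$. For an entire function $g$ write
$g^*(s)=\overline{g(\bar s)}$. Define
\begin{equation}\label{AB}
A_\nu(s)=\gamma_\nu e^{ins/2-(s-j)^2/4},\qquad
B^*_{\nu r}(s)=\frac{\chi(s-j)e^{ins}c_{\nu r}(s)}{2A_\nu(s)},\qquad
b_{\nu r}=A_\nu+B_{\nu r}.
\end{equation}
For real $s$,
\begin{equation}\label{bb}
b_{\nu r}b_{\nu r}^*=A_\nu A_\nu^*
+\chi(s-j)\Re(e^{ins}c_{\nu r})+B_{\nu r}B_{\nu r}^* .
\end{equation}
For $|\Im s|\le1$ we have $|\chi(s)|\lec e^{-(\Re s)^2+|\Re s|}$, and hence
\begin{equation}\label{Best}
|B_{\nu r}(s)|\lec\eta\gamma_\nu|e^{-ins/2}|e^{-(\Re s-j)^2/4},\qquad
|B_{\nu r}B_{\nu r}^*(s)|\lec\eta^2\gamma_\nu^2e^{-(\Re s-j)^2/2}.
\end{equation}
Cauchy's estimates on discs of radius $1/(2\bka{n})$ now give
\begin{equation}\label{best}
|\pd_s^hb_{\nu r}(s)|\lec\bka{n}^h\gamma_\nu
e^{|n||\Im s|/2}e^{-(\Re s-j)^2/5},\qquad|\Im s|\le\tfrac12 ,
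\end{equation}
and the same bound holds for $b^*_{\nu r}$.

\medskip\noindent\emph{The flow.}
Write $\xi=e^s\omega$ with $|\omega|=1$. For $(z,t)\in Z_0\times S$ define
the packets $V_{\nu r}$ and their sum by
\begin{gather}
\hat V_{\nu r}(z,t,\xi)=z^{-1/2}e^{-3s/2}e^{-te^{2s}}
\Big[b_{\nu r}(s-\log z)Y_{\nu r}(\omega)
+b^*_{\nu r}(s-\log z)\overline{Y_{\nu r}(-\omega)}\Big],\label{V}\\
U=\sum_{\nu\in\Z^2}\sum_{r=1}^IV_{\nu r}.\notag
\end{gather}
Each $V_{\nu r}$ is admissible, is a Schwartz function of $x$, and solves
the heat equation.

\begin{proposition}[Estimates of the Stokes flow]\label{propU}
For $f\in\cK$ we have $U\in X$ and $\norm{U}_X\lec\e$. Moreover, for
$t\in S$ and $0\le k\le N$,
\begin{align}
\norm{U(z,t)}_{2,\frac k2-\frac14}&\lec_L\e\,\mu_{1/10,\,a-N}(t),
\qquad z\in Z_k,\label{U1}\\
\norm{U(1,t)}_{2,\frac N2+\frac14}&\lec_L\e\,\mu_{1/10,\,a-N}(t).
\label{U2}
\end{align}
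For each $t>0$ the map $f\mapsto U(1,t)$ is continuous in the norm
$\norm{\cdot}_{\infty,1/2}$. If $\eta$ is small, then $U(1,t)\ne0$.
\end{proposition}

\begin{proof}
Consider one packet and omit its indices. Put
$\tilde\gamma=\gamma e^{|n||\arg z|/2}$, and note that $\bka{n}\lec\ell$.
On the support of $\hat V$ we have $|\omega_\perp|\lec1/\ell$. So a
$\xi$-derivative of $\hat\Phi(\ell\omega_\perp)$ costs a factor
$\ell/|\xi|$ in a direction orthogonal to $e$, but only $1/|\xi|$ in the
direction $e$. Together with \eqref{best} this gives, for every $h$,
\[
(|\xi|/\ell)^h|\nabla_\perp^h\hat V|
+(|\xi|/\bka{n})^h|(e\cdot\nabla)^h\hat V|
\lec\tilde\gamma\,\ell\,e^{-3s/2-c(s-j)^2-c|t|e^{2s}} .
\]
The support has solid angle $O(\ell^{-2})$. Integrating in $\xi$ and using
\eqref{el1}, we get
\[
|V(z,t,x)|\lec\frac{\tilde\gamma e^{j/2}}{R}
\Big(1+\frac{|x_\perp|}{R}+\frac{e^j|x\cdot e|}{\bka{n}}\Big)^{-K}
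\bka{|t|e^{2j}}^{-K}.
\]
Since $R\ge1$ and $e^{-j}\bka{n}\lec R$, it follows that
\begin{align}
\norm{V}_{\infty,1/2}&\lec\tilde\gamma\,e^{j/2}R^{-1/2}
\bka{|t|e^{2j}}^{-K},\label{V1}\\
\norm{V}_{2,w}&\lec\tilde\gamma\,\bka{n}^{1/2}R^{w}
\bka{|t|e^{2j}}^{-K},\qquad-\tfrac14\le w\le N .\label{V2}
\end{align}
For $w<0$ we have used $\bka{x}^w\le|x_\perp|^w$.

If $z\in Z_k$, then
$\tilde\gamma\le\e E_0(j)^{1/2}e^{(\delta-\kappa k)|n|/2}$. Thus, apart
from the factor $\bka{|t|e^{2j}}^{-K}$, the right sides of \eqref{V1} with
$k=0$, and of \eqref{V2} with $w=\frac k2-\frac14$, are at most
\[
\e\,e^{(\delta-\kappa)|n|/2}\mu_{3/10,\,a}(e^{-2j})\qquad\text{and}\qquad
\e L^N\bka{n}^{1/2}e^{(2\delta-\kappa)|n|/4}\mu_{1/10,\,a-N}(e^{-2j}).
\]
Both are summable in $n$ since $\delta=\kappa/4$, and we sum in $j$ by
\eqref{el2}. This proves $\norm{U}_X\lec\e$ and \eqref{U1}. For $z=1$ and
$w=\frac N2+\frac14$ the exponential factor in $n$ is
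$e^{(\kappa w-\phi_0/2)|n|}=e^{-\kappa|n|/4}$, which proves \eqref{U2}.

The series converge locally uniformly in $(z,t)$ and uniformly in $f$.
Hence $U$ is admissible. Each packet depends continuously on $f$, by Lemma
\ref{lemL} and dominated convergence for $\hat V$ and $\nabla\hat V$ in
$L^1$. So the same is true of $U(1,t)$. Finally, if $\eta$ is small, then
$|B_{\nu r}|\le\frac12|A_\nu|$ on $\R$ by \eqref{Best}. The packets are
then nonzero and have disjoint angular supports, so $U(1,t)\ne0$.
\end{proof}

\begin{proposition}[Moments of the Stokes flow]\label{propQ}
For $f\in\cK$, $0\le k\le N$ and $t>0$,
\[
m_k(U(1,t))=-f_k(t)+Q_k(t),
\]
where $Q_k$ extends holomorphically to $\Sigma_k$ with
\begin{equation}\label{Qest}
|Q_k(t)|\le C_0(\eta^2+L^{-1})\,\e^2L^k\mu_k(t).
\end{equation}
The constant $C_0$ is independent of $f$, $\eta$, $L$ and $\e$.
\end{proposition}

\begin{proof}
For Schwartz fields and $|\alpha|=k$,
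\begin{equation}\label{planch}
\int x^\alpha V\otimes V'dx
=(2\pi)^{-3}\int(i\pd_\xi)^\alpha\hat V(\xi)\otimes\hat V'(-\xi)\,d\xi .
\end{equation}
This vanishes for two different packets, since the caps and their antipodes
are disjoint. The series for $U(1,t)$ converges in the norm of \eqref{U2}.
So $m_k(U)=\sum m_k(V_{\nu r})$.

Take one packet $V=V'$ with $z=1$ and $t>0$, and omit its indices. The two
caps give complex conjugate contributions to \eqref{planch}. We use
$\nabla_\xi=e^{-s}(\omega\pd_s+\nabla_\omega)$. On the cap about $e$,
\[
\pd_\xi^\alpha\hat V=e^{-(3/2+k)s}\sum_{h=0}^k
\pd_s^h\big(e^{-te^{2s}}b\big)\,Y_{\alpha,h}(\omega),
\]
where the $Y_{\alpha,h}$ are supported in that cap and satisfy
\[
|Y_{\alpha,h}|\lec\ell^{1+k-h},\qquad
Y_{\alpha,0}=\sqrt\pi\,\ell^{1+k}(\pd^\alpha\hat\Phi)(\ell\omega_\perp)
+O(\ell^k).
\]
Here $\hat\Phi$ is extended to $\R^3$ as a constant in the direction $e$.
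We have used $\omega=e+O(1/\ell)$ and $e\cdot\hat\Phi=0$. Plancherel's
formula in $e^\perp$ gives
\[
2(2\pi)^{-3}\int i^kY_{\alpha,0}\otimes\overline Y\,d\omega
=\ell^k\int_{e^\perp}y^\alpha\,\Phi\otimes\Phi\,dy+O(\ell^{k-1}).
\]
Therefore
\begin{equation}\label{mV}
\begin{split}
m_k(V)={}&M^k\int_\R e^{-2te^{2s}}(\ell e^{-s})^k\,bb^*\,ds\\
&+\Re\sum_{h=0}^kD_h\int_\R e^{-ks}\,
\pd_s^h\big(e^{-te^{2s}}b\big)\,e^{-te^{2s}}b^*\,ds ,
\end{split}
\end{equation}
with constant tensors $D_h$ satisfying $|D_h|\lec\ell^{k-1}$.

Insert \eqref{bb} in the first integral, and sum over $r$ and then over
$\nu$. The terms $A_\nu A_\nu^*$ cancel by \eqref{sumzero}. By \eqref{cdef},
$\sum_j\chi(s-j)=1$ and \eqref{rep}, the middle terms add up to $-f_k(t)$.

What remains is $Q_k$. Each of its terms is a finite sum of integrals of
the type in Lemma \ref{lemR}; for the real part in \eqref{mV} one replaces
$H$ by $(H+H^*)/2$. For the terms with $BB^*$, \eqref{Best} and
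\eqref{match} allow us to take
\[
\Lambda\lec\eta^2\gamma_\nu^2R_\nu^k
=\eta^2e^{-\phi_k|n|}\,\e^2L^kE_k(j).
\]
For the second line of \eqref{mV}, \eqref{best} and \eqref{match} allow
\[
\Lambda\lec\ell_\nu^{-1}\bka{n}^ke^{(\phi_k+\delta)|n|}\gamma_\nu^2R_\nu^k
\le L^{-1}\bka{n}^ke^{(\delta-\kappa)|n|}\,\e^2L^kE_k(j).
\]
Both bounds are summable in $n$. Lemma \ref{lemR} and \eqref{el2} give
\eqref{Qest}.
\end{proof}

We now fix $\eta$ small and then $L$ large, so that the requirements of
this section hold and
\begin{equation}\label{choice}
C_0(\eta^2+L^{-1})\le\eta/2 .
\end{equation}

\section{Fast decaying Navier-Stokes flows}\label{sec4}

In this section we pass to the nonlinear equations. We first attach a
Navier-Stokes flow to each $f\in\cK$.

\begin{lemma}\label{lemE}
If $\e$ is small, then for each $f\in\cK$ the equation
\begin{equation}\label{fix}
u=U+\cB(u\otimes u)
\end{equation}
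has a solution $u\in X$ with $\norm{u}_X\lec\e$. The real field $u(1,t,x)$
solves \eqref{NS} for $t>0$ and is not identically zero. For each $t>0$ the
map $f\mapsto u(1,t)$ is continuous in the norm
$\norm{\cdot}_{\infty,1/2}$.
\end{lemma}

\begin{proof}
By \eqref{bilin} and $\norm{U}_X\lec\e$, the Picard iterates converge in
$X$, uniformly in $f$. At $z=1$ and for each $t>0$, every iterate depends
continuously on $f$. This follows by induction, from Proposition
\ref{propU} and dominated convergence in \eqref{Bdef}. Hence the limit
depends continuously on $f$ too. Since $U$ solves the heat equation,
\eqref{Beq} gives \eqref{mild} for $t>t_0>0$. If $u(1,t)$ vanished for all
$t>0$, so would $U(1,t)$ by \eqref{fix}, contrary to Proposition
\ref{propU}.
\end{proof}

In general this flow has a tail of size $|x|^{-4}$, and its high moments
diverge. We therefore treat one degree at a time.

\begin{proposition}[Moments of the nonlinear flow]\label{propN}
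Let $f\in\cK$ and $0\le k\le N$. Suppose that $m_h(u(1,t))$ converges
absolutely and vanishes for all $h<k$ and $t>0$. Then
\begin{equation}\label{ureal}
\norm{u(1,t)}_{2,\frac k2+\frac14}\lec_L\e\,\mu_{1/10,\,a-N}(t),
\qquad t>0 .
\end{equation}
Moreover $G_k(t)=m_k(u(1,t))-m_k(U(1,t))$ extends holomorphically to
$\Sigma_k$, and
\begin{equation}\label{Gest}
|G_k(t)|\lec_L\e^3\mu_k(t),\qquad t\in\Sigma_k .
\end{equation}
\end{proposition}

\begin{proof}
We begin with an observation. Let $u_1,u_2$ be admissible, and suppose that
$\int|x|^h|u_1||u_2|dx$ is locally bounded on $Z_k\times S$. Put
\[
J(z,t)=z^{1+h}\int x^{\otimes h}\otimes(u_1\otimes u_2)^\circ(z,t,x)\,dx .
\]
By the mean value property, the integrand has an integrable majorant,
locally uniformly in $(z,t)$. So $J$ is holomorphic. By \eqref{scal},
$J(\lambda z,t)=J(z,\lambda^2t)$ for real $\lambda$ near $1$, and thus
$z\pd_zJ=2t\pd_tJ$. The fibers of the map $(z,t)\mapsto z^2t$ in
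$Z_k\times S$ are connected. Therefore
\begin{equation}\label{obs}
J(z,t)\ \text{ is a holomorphic function of }\ z^2t\in\Sigma_k .
\end{equation}

Let $W=u-U=\cB(u\otimes u)$. We claim that, for $(z,t)\in Z_k\times S$ and
$w=-\frac34,-\frac14,\dots,\frac k2-\frac14$,
\begin{align}
\norm{u(z,t)}_{2,w}&\lec_L\e\,\mu_{1/10,\,a-N}(t),\label{ind1}\\
\norm{W(z,t)}_{2,w+1/2}&\lec_L\e^2\mu_{0,\,2a-N-1}(t).\label{ind2}
\end{align}
To start, note that
$\norm{u\otimes u}_{2,-3/4}\lec\norm{u}_{\infty,1/2}^2\lec\e^2\mu_{3/5,2a}$.
Lemma \ref{lemB} (i) and \eqref{U1} then give \eqref{ind1} for $w=-3/4$.

Assume \eqref{ind1} for some $w$ in the list. Then
\[
\norm{u\otimes u}_{2,w+1/2}\le\norm{u}_{\infty,1/2}\norm{u}_{2,w}
\lec_L\e^2\mu_{2/5,\,2a-N}(t).
\]
Let $0\le h<w-1$ be an integer. The last bound shows that
$\int|x|^h|u|^2dx$ is locally bounded. Since $h<k$, the moment
$m_h(u(1,t))$ vanishes for $t>0$. By \eqref{obs}, $m_h(u(z,t))$ vanishes on
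all of $Z_k\times S$. This is condition \eqref{vanish} for the exponent
$w+\frac12$, so Lemma \ref{lemB} (ii) gives \eqref{ind2}. If $w+\frac12$ is
still in the list, then \eqref{ind2} and \eqref{U1} give \eqref{ind1} for
$w+\frac12$. This proves the claim.

Take $w=\frac k2-\frac14$. Estimate \eqref{ureal} follows from \eqref{ind2}
and \eqref{U2}. Next, $u\otimes u-U\otimes U=W\otimes u+U\otimes W$. On
$Z_k\times S$ we have
\begin{align*}
\int|x|^k|W|(|u|+|U|)dx
&\le\norm{W}_{2,\frac k2+\frac14}
\big(\norm{u}_{2,\frac k2-\frac14}+\norm{U}_{2,\frac k2-\frac14}\big)\\
&\lec_L\e^3\mu_{1/10,\,3a-2N-1}(t)\le\e^3\mu_k(t),
\end{align*}
because $3a-2N-1=2a$. By \eqref{obs}, $G_k$ extends to $\Sigma_k$ and
satisfies \eqref{Gest}.
\end{proof}

We can now cancel all the moments.

\begin{theorem}[Existence of fast decaying flows in $\R^3$]\label{main}
For every integer $N\ge1$ there is a real smooth solution $u$ of \eqref{NS}
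in $\R^3\times[0,\infty)$, with $u(\cdot,0)\ne0$, such that
\begin{equation}\label{final}
|\nabla^hu(x,t)|\le C_h\bka{x}^{-N}\bka{t}^{-N}\qquad(h=0,1,2,\dots)
\end{equation}
and $m_k(u(t))=0$ for all $0\le k\le N$ and $t\ge0$.
\end{theorem}

\begin{proof}
Choose $\e$ so small that Lemma \ref{lemE} applies and \eqref{Gest} implies
\begin{equation}\label{Gsmall}
|G_k(t)|\le\tfrac12\eta\e^2L^k\mu_k(t),\qquad0\le k\le N .
\end{equation}
Denote by $u_f(t)$ the real flow $u(1,t,\cdot)$ attached to $f\in\cK$. For
$0\le k\le N+1$, let $\cK_k$ be the set of $f\in\cK$ for which
$m_h(u_f(t))$ converges absolutely and vanishes for all $h<k$ and $t>0$.
Thus $\cK_0=\cK$.

For $k\le N$ and $f\in\cK_k$ put $\Psi_k(f)=Q_k+G_k$. By \eqref{Qest},
\eqref{choice} and \eqref{Gsmall}, we have $\Psi_k(f)\in\cF_k$. By
construction,
\begin{equation}\label{key}
m_k(u_f(t))=\Psi_k(f)(t)-f_k(t),\qquad t>0 .
\end{equation}
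Hence $\cK_{k+1}=\{f\in\cK_k:\Psi_k(f)=f_k\}$.

The map $\Psi_k:\cK_k\to\cF_k$ is continuous. Indeed, let $f^{(m)}\to f$ in
$\cK_k$ and fix $t>0$. By Lemma \ref{lemE}, $u_{f^{(m)}}(t)\to u_f(t)$
uniformly in $x$. By \eqref{ureal}, the part of the integral
\eqref{moment} over $|x|>R$ is $O(R^{-1/2})$, uniformly in $m$. So the
moments converge, and by \eqref{key} we get $\Psi_k(f^{(m)})\to\Psi_k(f)$
pointwise on $(0,\infty)$. By Vitali's theorem the convergence is locally
uniform in $\Sigma_k$. It follows by induction on $k$ that every $\cK_k$ is
closed.

We use Dugundji's theorem \cite{Dugundji}: a continuous map from a closed
subset of a metric space into a convex subset of a locally convex space has
a continuous extension to the whole space, with values in the same convex
set. It provides continuous extensions $\tilde\Psi_k:\cK\to\cF_k$. (If
$\cK_k$ were empty we would take $\tilde\Psi_k=0$.) The map
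$(\tilde\Psi_0,\dots,\tilde\Psi_N)$ sends the compact convex set $\cK$
continuously into itself. By the Schauder-Tychonoff theorem it has a fixed
point $f$. If $f\in\cK_k$ with $k\le N$, then
$f_k=\tilde\Psi_k(f)=\Psi_k(f)$, and so $f\in\cK_{k+1}$. Therefore
$f\in\cK_{N+1}$, and all moments of $u_f$ of degree at most $N$ vanish.

It remains to derive pointwise bounds. By \eqref{ureal} with $k=N$,
$\norm{u_f(t)}_{2,N/2}\le Ct^{-N}$ for $t\ge1$. Also $u_f$ is a mild
solution with $\norm{u_f(t)}_{L^\infty}\le Ct^{-N}$ for $t\ge1/2$. By the
standard smoothing estimates for bounded mild solutions (see e.g.\
\cite[\S4]{KNSS}), $u_f$ is smooth, and
$\norm{\nabla^hu_f(t)}_{L^\infty}\le C_ht^{-N}$ for $t\ge1$ and all $h$.
Sobolev embedding and interpolation on the unit ball $B_1(x)$ give
\[
|\nabla^hu_f(x,t)|\le C\norm{u_f(t)}_{L^2(B_1(x))}^{1/2}
\norm{u_f(t)}_{H^{2h+4}(B_1(x))}^{1/2}\le C_h\bka{x}^{-N/4}t^{-N},
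\qquad t\ge1 .
\]
The flow $u_f$ is analytic in $t$ and not identically zero. So
$u_f(t_0)\ne0$ for some $t_0\ge1$. We carry out the construction with $4N$
in place of $N$, and take $u(x,t)=u_f(t_0+t)(x)$.
\end{proof}

\begin{remark}\label{remS}
The angle $\delta$ lost in the nonlinear theory has to be smaller than the
spreading rate $\kappa$, and the packets have about $\phi_0/\kappa$ finite
moments. Thus $\delta\to0$ as $N\to\infty$, and our smallness condition on
$\e$ degenerates. For this reason the proof does not produce a nonzero flow
in $\R^3$ which stays in the Schwartz class. We leave that question open.
\end{remark}

\end{document}
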